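\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Completeness Results for Angry Birds, Even with a Single Bird}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angry Birds is a standard benchmark for physical reasoning in AI. Stephenson, Renz and Ge studied four versions of the game. They proved one PSPACE-complete and gave only lower bounds for the others: NP-hardness, PSPACE-hardness and EXPTIME-hardness. We prove completeness results for these three versions. If the engine follows ideal rigid-body mechanics, with plastic collisions and Coulomb friction of coefficient $0<\mu\le 1/2$, then the NP-hard version is PSPACE-complete, even with a single bird and no powered game elements. Some hypothesis on the physics is needed, since this version is NP-complete when shots end in polynomial time. The two stochastic versions are PSPACE-complete and EXPTIME-complete, and the latter becomes NEXPTIME-complete when the shots must be fixed in advance. These three classifications hold even if every level with $N$ birds is promised either to be winnable with certainty or to have winning probability at most $2^{-N^{1-\varepsilon}}$. The single-bird reduction stores exponentially much energy in spinning blocks. The stochastic reductions make the level act as a probabilistic verifier.
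\end{abstract}

\section{Introduction}
In Angry Birds the player launches birds from a slingshot at pigs, and a physics engine works out the consequences. Stephenson, Renz and Ge \cite{SRG} distinguished four versions of the game. The number of birds may be polynomial or exponential, and the engine may be deterministic or stochastic. They determined the complexity of one version and proved lower bounds for the other three. We know of no later improvement.

Their work leaves three questions. First, is a level with few birds only as hard as NP, or can one shot carry out a long computation? In their constructions a bird only descends, so it meets each gate at most once. Second, are the stochastic lower bounds tight? Third, do those bounds come only from the demand for a \emph{certain} win? Their reductions treat chance as an opponent, so a level that counts as unsolvable may still be won almost every time. We address all three questions, using no game elements beyond red birds, pigs, unbreakable blocks and terrain.

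Computation by moving bodies has a long history. The billiard-ball model \cite{FT} is PSPACE-complete (see \cite{DHHL}), but it loses no energy. Idealised pinball with bumpers and moving walls is Turing-complete \cite{AJMS}; that paper leaves open the effect of friction and of balls of positive size. Reif and Sun \cite{RS} compute with frictional linkages, which Angry Birds does not offer. The gravity-driven toy Turing Tumble is PSPACE-complete when exponentially many marbles are supplied \cite{Johnson}. Closest to our first result is the work of Ani, Demaine, Hendrickson and Lynch \cite{ADHL}. They show that following one agent through a cyclic network of set/reset switches is PSPACE-complete, and their framework has been applied to the game Celeste \cite{CD}. Our contribution here is a way to realise the cycles with passive, dissipative parts.

Games against nature \cite{Pap} and succinct Markov decision processes \cite{Littman,MGLA} are the abstract counterparts of the stochastic versions, and our upper bounds use standard methods from that area. Interactive proofs have been used before to show that stochastic problems are hard to approximate \cite{CFLS}. The protocols we use come from IP${}={}$PSPACE \cite{LFKN,Shamir,Shen} and from the space-efficient public-coin proofs of Goldwasser, Kalai and Rothblum \cite{GKR}. We run them inside a level, where information travels only downwards and the coins have unknown bias.

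Section 2 defines the game and summarises the results, and Section 3 recalls the gates of \cite{SRG}. Section 4 treats a single bird. Sections 5--7 treat the stochastic versions. Section 8 describes what carries over to other games, and Section 9 concludes.

\section{Angry Birds Game Definition}
We follow \cite[Section 2]{SRG}. A level description gives the dimensions of the level, the slingshot position, the birds, and the positions of all pigs, blocks and terrain. Coordinates are integers written in binary. We write $n$ for the length of the description and $N$ for the number of birds. A shot may be taken only when everything is at rest. The level is won as soon as every pig is dead.

Our upper bounds use the following assumption. It is the one behind the PSPACE upper bound in \cite{SRG}, with the source of randomness made explicit.

\begin{description}
\item[(E)] For some polynomial $p$, states and shots are strings of at most $p(n)$ bits. In polynomial time one can compute the initial state, launch a shot, test whether a state is won or at rest, and advance a state by one time step. A step may use $p(n)$ fair random bits.
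\end{description}

This does not bound the duration of a shot. An engine has \emph{short shots} if motion always stops within polynomially many steps.

\medskip\noindent
\textbf{Angry Birds Decision Problem}\\
\textbf{Instance:} A level description.\\
\textbf{Question:} Does some strategy win with certainty?
\medskip

``With certainty'' may mean with probability one, or for every outcome of the random bits. All our results hold under both readings. The \emph{value} of a level is the largest winning probability of any strategy. The \emph{threshold problem} asks whether the value is at least a given rational number.

\subsection{Game Variants}
\textbf{Birds and engine.} The birds are either listed one by one (polynomial) or counted in binary (exponential), and the engine is deterministic or stochastic. The initials give the four versions ABPD, ABED, ABPS and ABES.

\textbf{Strategies.} The formal definition in \cite{SRG} makes a strategy a sequence of shots, while the stochastic proofs there let the player react to earlier outcomes. We treat both notions. Strategies are \emph{adaptive} unless we call them \emph{fixed}, in which case the whole sequence is chosen in advance.

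\textbf{Gaps.} A stochastic version is \emph{gap-hard} for a class if, for every constant $0<\varepsilon<1$, it is hard for that class to distinguish levels that some strategy wins in every outcome from levels of value at most $2^{-N^{1-\varepsilon}}$. This implies hardness of the decision problem and of the threshold problem.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Version} & \textbf{In \cite{SRG}} & \textbf{This paper} & \textbf{Theorem}\\ \hline
ABPD, Newtonian engine & NP-hard & PSPACE-complete, even for $N=1$ & \ref{t:one}\\
ABPD, short shots & NP-hard & NP-complete & \ref{t:one}\\
ABPS & PSPACE-hard & PSPACE-complete and gap-hard & \ref{t:ps}\\
ABES & EXPTIME-hard & EXPTIME-complete and gap-hard & \ref{t:es}\\
ABES, fixed strategies & not distinguished & NEXPTIME-complete and gap-hard & \ref{t:fixed}\\ \hline
\end{tabular}
\caption{Summary of results, under (E) and the gate properties of Section 3. Newtonian engines are defined in Section 4.1. ABED is PSPACE-complete by \cite{SRG}.}
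\end{table}

\section{Gates}
\subsection{Gate Types}
We use three gates from \cite[Section 3]{SRG}.

A \emph{Selector gate} is open or closed, and has three paths. One path opens the gate and another closes it. A bird on the third path \emph{traverses} the gate: it leaves by one of two exits according to the state, which does not change.

An \emph{AUT gate} has an opening path and a traverse path. The traverse path again has one exit for each state, but it always leaves the gate closed.

A \emph{Random gate}, available in stochastic engines, has one entrance and two exits. A bird may also get stuck inside it.

\subsection{Gate Networks}
A \emph{network} consists of gates joined by tunnels. Tunnels may merge, may cross by means of the Crossover of \cite{SRG}, and may follow any route that does not ascend. We use the constructions of \cite[Sections 3 and 4.3]{SRG} as black boxes, in the following form.

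\begin{description}
\item[(G1)] Every acyclic network can be built in polynomial time and with polynomial dimensions, with a pig enclosed at the end of a chosen tunnel. A bird passes through it in polynomial time and obeys the rules above.
\item[(G2)] The slingshot can be placed so that each entrance is reached with certainty by some shot. Any shot sends the bird into one entrance or wastes it, with probabilities that depend only on the shot.
\item[(G3)] In a stochastic engine there is a constant $\delta>0$ such that, whatever has happened before, a bird entering a Random gate takes each exit with probability at least $\delta$.
\end{description}

The Random gates need not be fair or independent. We assume (E) and (G1)--(G3) throughout.

\section{PSPACE-Completeness of ABPD (polynomial and deterministic)}

\subsection{Newtonian Engines}
The engine in \cite{SRG} is based on Newtonian mechanics and is taken to have no air resistance, terminal velocity or simulation errors. Its contact laws are not specified. We use the standard model of inelastic rigid-body contact with friction (see \cite{Stewart}).

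\begin{definition}
A deterministic engine is \emph{Newtonian} if it has a circular unbreakable block, called a \emph{wheel}, and the following hold.
\begin{description}
\item[(N1)] Birds and wheels are uniform rigid discs, with integer radii $6\le r\le R$ and masses $m_b\le m_w$ respectively. In flight they have downward acceleration $g$ and constant spin. Speed and spin are not capped, and a spinning disc counts as moving. Terrain may be any polygon with integer vertices.
\item[(N2)] Contacts among discs and terrain can push but not pull. Collisions are plastic: at a contact that transmits an impulse, the relative normal velocity afterwards is zero. Simultaneous contacts are resolved together.
\item[(N3)] These contacts have Coulomb friction with a coefficient $0<\mu\le1/2$, and no rolling resistance. The tangential force or impulse is at most $\mu$ times the normal one. If the surfaces slip (after the collision, in the case of an impulse), it attains this bound and opposes the slip.
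\item[(N4)] Tunnels regulate speed. For each constant $C$, a tunnel can be built that catches a bird arriving with speed and spin at most $C$, keeps its speed bounded, and releases it rolling along a horizontal floor at a speed bounded independently of $C$.
\end{description}
\end{definition}

Regulation as in (N4) is implicit in \cite{SRG}, where gates tuned to certain speeds are used in networks of any height. As in that paper, we assume that rounding inside the engine does not change the course of events. Constants in this section depend only on the engine.

The \emph{rim speed} of a disc is its radius times its angular speed. A tangential impulse $T$ per unit mass changes the tangential velocity by $T$, the rim speed by $2T$, and the slip speed by $3T$. So a disc that meets one flat face at normal speed $v$ receives the tangential impulse
\begin{equation}\label{e:imp}
T=\min\{\mu v,\ \tfrac13(\text{slip speed})\}.
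\end{equation}
In particular, a rapidly spinning disc that hits a face squarely at speed $v$ leaves along that face at speed $\mu v$.

We also need a bound for corners. Put $\gamma=\arctan(1/2)$.

\begin{property}\label{p:corner}
If a disc touches two faces whose normals differ by at most $90^\circ+\gamma$, then each contact impulse is at most a constant times the length of their vector sum. The same holds for forces.
\end{property}
\begin{proof}
Each impulse is within $\gamma$ of its normal, hence within $45^\circ+3\gamma/2<85^\circ$ of the bisector of the normals. Project onto the bisector.
\end{proof}

\subsection{Framework}
The Selector gate is the switch/set-up line/set-down line of \cite{ADHL}. The next lemma is their hardness result, in a form that guarantees termination.

\begin{lemma}\label{l:cyclic}
For each language in PSPACE, an input $x$ can be converted in polynomial time into a network of Selector gates, with cycles allowed, such that a bird placed in a given tunnel stops after at most $2^{\mathrm{poly}(|x|)}$ tunnels. It stops at the pig if $x$ is in the language, and in a dead end otherwise.
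\end{lemma}
\begin{proof}
Take a halting polynomial-space machine. Take a NAND circuit that computes its next configuration and flags for acceptance and rejection. Represent each wire by several Selector gates, one for each place where the wire is read. The input wires initially hold the starting configuration.

To evaluate a NAND gate, the bird traverses the copies of its inputs that are reserved for it. The branches merge into one tunnel for each result. One of these opens every copy of the output wire and the other closes every copy, after which they merge. The bird evaluates the gates in order and tests the flags. If neither is set, it copies the output configuration to the input wires in the same way and starts again. Each wire is written at only one place in this loop, so every path through a gate has a unique continuation.
\end{proof}

It remains to carry a bird upwards, exponentially many times. The bird first knocks some wheels off very high ledges. Each wheel lands in a pocket, where it spins at exponential speed. The force of Coulomb friction does not grow with the slip speed, so the wheel keeps spinning for exponential time.

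A \emph{lift} (Figure~\ref{f:lift}) drops the bird down a staircase of $K$ such wheels. The bird loses height proportional to $K$. It gains spin proportional to $K$, and so energy proportional to $K^2$. For a large constant $K$, this pays for the climb back.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
\draw (0,4) rectangle (2,5.7); \node at (1,4.85) {network};
\draw[very thick] (2,4.2)--(2.6,4.1) (3.52,3.85)--(3.52,4.35)
 (4.72,3.05)--(4.72,3.5) (5.92,1.95)--(5.92,2.4)
 (3.0,3.03)--(3.55,2.76)--(3.55,3.02)
 (4.2,1.93)--(4.75,1.66)--(4.75,1.92)
 (6.1,0.8)--(-4,0.8)--(-4,1.3) (-4.1,6.52)--(-3.6,6.52)
 (-2.98,6.2)--(-2.98,6.6)
 (-3.22,5.9)--(-3.22,5.52)--(-2.4,5.35)--(0,5.35);
\draw[fill=gray!40] (3.4,3) circle (0.15) (4.6,1.9) circle (0.15);
\draw[dashed,->] (2,4.32)--(3.4,4.09)--(3.4,3.27)--(4.6,3.27)--(4.6,2.17)
 --(5.8,2.17)--(5.8,0.92)--(1,0.92);
\draw[dashed,->] (1,0.92)--(-3.88,0.92)--(-3.88,6.4)--(-3.1,6.4)
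 --(-3.1,5.62)--(-2.4,5.47)--(0,5.47);
\draw[dotted,->] (3.25,6.6)--(3.25,3.3);
\draw[dotted,->] (4.45,6.6)--(4.45,2.2);
\node at (3.9,6.9) {wheels fall from height $Z$};
\node at (6,3.1) {Steps}; \node at (1,0.45) {runway};
\node at (-2.6,5.05) {brake}; \node at (-1.2,5.8) {return floor};
\end{tikzpicture}
\caption{One lift, not to scale. The dashed line is the path of the bird.}\label{f:lift}
\end{figure}

\subsection{Gadget Design}

\subsubsection{Chute Gadget}
A Chute places a disc on a prescribed vertical line. It continues a horizontal floor with a slope that descends to the right at gradient $\tan\alpha=1/\lceil2/\mu\rceil$. The slope is followed by a gap and then a short vertical wall, called a \emph{baffle}.

\begin{property}\label{p:chute}
Let $\Delta\ge 2R$, and prescribe a vertical line at an integer distance between $2R$ and $\Delta$ beyond the slope. With a slope of length $\Theta(\Delta^2)$, a disc that rolls in at bounded speed crosses the gap within one pixel of a straight path. It leaves the baffle with its centre on the prescribed line, no horizontal velocity, vertical speed $O(\Delta)$ and clockwise rim speed $\Theta(\Delta)$.
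\end{property}
\begin{proof}
Within a bounded distance of the bend the disc is on the slope, where it stays by (N2). Any slip decays at a rate of at least $g(3\mu\cos\alpha-\sin\alpha)>0$. The disc then rolls with acceleration $\frac23g\sin\alpha$. We can therefore make its final speed $u$ a large constant multiple of $\Delta$, so that gravity deflects it by less than a pixel in the gap. Since $\sin\alpha<1/4$, it reaches the baffle with downward speed $w<u/3$.

Put the baffle one radius beyond the prescribed line. It removes the horizontal velocity. By \eqref{e:imp} its tangential impulse is at most $(u+w)/3<4u/9$, which leaves a clockwise rim speed between $u/9$ and $u$.
\end{proof}

\subsubsection{Trigger Gadget}
A Trigger sets a wheel in motion. Put $\rho=R+r\ge12$ and choose an integer $k$ with $0.8\rho<k<0.89\rho$. The bird falls from a Chute along a vertical line. A wheel rests on a horizontal ledge, with its centre $k$ to the right of that line. The ledge starts one pixel to the left of the centre, and so is clear of the bird.

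\begin{property}\label{p:trigger}
If the drop is a sufficiently large constant, the bird continues down and to the left with bounded speed and spin. The wheel rolls off to the right at speed $\Theta(1)$.
\end{property}
\begin{proof}
Let $v$ be the speed of the bird and put $\sin\beta=k/\rho$, so that $0.45<\cos\beta<0.6$. The bird gives the wheel an impulse $J\nu+Te$, where
\[
\nu=(\sin\beta,-\cos\beta),\qquad e=(-\cos\beta,-\sin\beta),\qquad |T|\le J/2 .
\]
This impulse points down and to the right. So the wheel stays on the ledge, and the bird is sent to the left.

Let $u$ be the rightward velocity of the wheel and $s$ its clockwise rim speed. The ledge cannot change $2u+s$, and the bird raises it to at least $J(2\sin\beta-\cos\beta-1)/m_w>0$. If $u\le0$ after the collision, then $s>0$, so the ledge also pushes to the right, which gives $u>0$. Hence $u>0$. Afterwards $u$ moves monotonically to the rolling speed $(2u+s)/3$.

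By (N2), just after the collision $v\cos\beta-J/m_b=u\sin\beta$. Since $0<u=O(J)$, we get $J=\Theta(v)$ and $J<m_bv\cos\beta$. The velocity of the bird thus has a positive component along $\nu$, and a component greater than $v(\sin\beta-\frac12\cos\beta)>v/2$ along $e$. Its velocity relative to the wheel is along $e$ and also exceeds $v/2$. For large $v$ the discs therefore part at once. Their horizontal separation keeps growing, and they do not meet again.
\end{proof}

\subsubsection{Pocket Gadget}
A Pocket is a short plate that descends to the right at gradient $1/2$ and ends at a vertical wall. A wheel touching both faces is \emph{seated}. The wall ends at the first integer height above the centre of a seated wheel.

\begin{property}\label{p:spin}
Suppose that a wheel with bounded spin falls vertically at a large speed $V$, on the line $R$ to the left of its seated position. Then it becomes seated, with its centre at rest and clockwise rim speed $\Omega(V)$.
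\end{property}
\begin{proof}
The wheel meets the plate with normal speed $2V/\sqrt5$ and tangential speed $V/\sqrt5$. By \eqref{e:imp}, it either starts to roll or gains rim speed $4\mu V/\sqrt5$. It therefore reaches the wall with a speed $u=\Theta(V)$ and a clockwise rim speed
\[
s\ge\min\{1,4\mu\}\,u-O(1).
\]
The wall must act, so the velocity after this second collision is vertical. If the plate also acts, the velocity is zero. If it does not, the upward velocity is at most $(2\mu-1)u/\sqrt5\le0$, and so is again zero.

Let $a,b$ be the normal impulses per unit mass from the plate and the wall. Let $T_1,T_2$ be their tangential impulses, counted as positive when they slow a clockwise spin. Balance of momentum gives
\[
2a=u+T_1-\sqrt5\,T_2,\qquad 2b=\sqrt5\,(u+T_1)-T_2 .
\]
The bounds $T_1\le\mu a$ and $T_2\le\mu b$ become
\[
(2-\mu)T_1+\sqrt5\mu T_2\le\mu u,\qquad -\sqrt5\mu T_1+(2+\mu)T_2\le\sqrt5\mu u .
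\]
Multiply these by the positive numbers $2+(1+\sqrt5)\mu$ and $2-(1+\sqrt5)\mu$ respectively, and add. The loss of rim speed satisfies
\[
2(T_1+T_2)\le\theta u,\qquad\text{where }\ \theta=\frac{\mu(1+\sqrt5-2\mu)}{1+\mu^2}.
\]
Clearly $\theta<4\mu$. Also $\theta<1$, because $3\mu^2-(1+\sqrt5)\mu+1$ has no real root. So a rim speed of $\Omega(u)$ remains.
\end{proof}

\begin{property}\label{p:seat}
A seated wheel that spins clockwise stays seated under gravity, and loses rim speed at a bounded rate. Suppose that a bird falls on its topmost point at speed $v$, and that the rim speed of the wheel exceeds a sufficiently large multiple of $v$. Then the wheel stays seated and loses rim speed $O(v)$.
\end{property}
\begin{proof}
In both cases the load on the wheel is $J(\xi,-1)$ with $|\xi|\le1/2$. Suppose that the centre moves, so that at most one face acts. The load points into the plate. The wall alone cannot prevent this motion, as its friction is at most $J/4$. So only the plate acts, and the centre moves up the plate. The load has no positive component in that direction, so the friction of the plate must point up the plate. By (N3) this requires the spin to have reversed.

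That is impossible under gravity alone. In a collision, the normal impulse of the plate is at most $\sqrt5J/2$, so the wheel gains upward speed at most $J/(4m_w)$. By (N2) this upward speed equals $J/m_b-v$. Hence $J\le4m_bv/3$, which is too small to reverse the spin.

So the centre stays at rest, and in a collision $J=m_bv$. Property~\ref{p:corner} now bounds the loss of rim speed.
\end{proof}

\subsubsection{Step Gadget}
A Step is a Pocket with a rapidly spinning wheel, together with a baffle. The baffle is level with a bird standing on the wheel, and is $D+r$ to the right of the centre of the wheel. The next Pocket is $D$ to the right and $d$ lower. Here $D\ge4\rho$ and $d\ge D^2/(4\mu^2)$ are integers. Put $v_0=\sqrt{2gd}$.

\begin{property}\label{p:step}
Suppose that a bird falls on top of the wheel at a speed $v\in[v_0,2v_0]$, with anticlockwise rim speed $s\ge-\mu v_0$. Suppose that the rim speed of the wheel exceeds a sufficiently large multiple of $v_0+|s|$. Then the bird falls on top of the next wheel at a speed in $[v_0,2v_0]$, and $s$ has grown by between $\mu v_0$ and $4\mu v_0$.
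\end{property}
\begin{proof}
The wheel stays seated, and its surface outruns that of the bird. So the bird leaves horizontally to the right at speed $\mu v$, with rim speed $s+2\mu v\ge\mu v$. After travelling a distance $\xi\le D$ it has dropped by $g\xi^2/(2\mu^2v^2)\le(\xi/D)^2$. This is at most $1$ and less than $\xi^2/(2\rho)$, so it clears the wheel and the wall of the Pocket.

At the baffle its downward speed is $gD/(\mu v)\le2\mu v/D$, which is less than its rim speed. The contact point therefore slips upwards, and the baffle gives a downward impulse $T\le\mu^2v$. The net gain in rim speed is $2\mu v-2T\in[\mu v,2\mu v]$. The bird is now directly above the next wheel, with no horizontal velocity. It arrives there at a speed between $v_0$ and $v_0+T\le2v_0$.
\end{proof}

\subsubsection{Hoist Gadget}
A Hoist turns spin into height. For an integer $K\ge1$ put $L=\lceil(K+5)d/\mu^3\rceil$. The bird lands on a horizontal \emph{runway}, along which it can travel a distance between $L$ and $2L$ to the left before meeting a wall. Above that end is a short ceiling, reached after a rise of at most $(K+4)d$.

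Just below the ceiling, a baffle stops the bird after a hop of length $4r$ to the right. The bird then falls a constant distance into the \emph{brake}. This is a corner formed by a vertical wall, which touches the bird on its left, and a short floor that descends to the right at angle $\alpha$. A horizontal \emph{return floor} leads on from the brake.

\begin{property}\label{p:hoist}
There is a constant $C$, independent of $K$ and $d$, such that the following holds for large $d$. A bird that falls on the runway at speed at most $3v_0$, with anticlockwise rim speed at least $Cv_0\sqrt K$, ends up rolling to the right along the return floor at speed $\Theta(1)$. The time taken is polynomial in $L$ and the rim speed.
\end{property}
\begin{proof}
Suppose first that the spin determines the direction of slip at every contact. The runway accelerates the bird to the left at rate $\mu g$. It reaches the wall at a speed $V$ with $V^2\ge2\mu gL$ and $V=O(v_0\sqrt K)$. The wall sends it straight up at speed $\mu V$, which is enough to rise by $\mu^3L\ge(K+5)d$. So it meets the ceiling at a speed of at least $v_0$, and leaves to the right at a speed of at least $\mu v_0$. As in Property~\ref{p:step}, it drops by at most a pixel before the baffle sends it down into the brake.

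Since $\tan\alpha<\mu$, the floor of the brake acting alone would drive the bird into the wall. Hence both faces act and the centre stops.

Up to this point there have been one slide and five collisions. All speeds are $O(V)$. By \eqref{e:imp} and Property~\ref{p:corner}, each of these events can cost only $O(V)$ in rim speed, whichever contacts act. A large $C$ therefore justifies the supposition.

While the bird spins, the inequality $\tan\alpha<\mu$ also holds it in the corner against gravity. The contacts carry its weight, so friction removes the spin at a rate bounded below by a positive constant.

Once the spin is gone, take moments about the point of contact with the floor. Gravity has a clockwise moment, and so does any force from the wall, because $\mu<\cos\alpha$. The bird thus cannot stay at rest. Nor can it begin to spin in place, since friction would oppose that. So it leaves the wall and rolls down the short floor from rest. It reaches the return floor, and settles into rolling there, at a constant positive speed.
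\end{proof}

\subsection{Level Construction}

\begin{lemma}\label{l:level}
For a Newtonian engine, the network of Lemma~\ref{l:cyclic} can be converted in polynomial time into a level with one bird and one pig. The level starts in equilibrium, and it can be won if and only if the bird in the network reaches the pig.
\end{lemma}
\begin{proof}
\emph{The network.} Cut every tunnel that leads to a gate. Number the cuts $1,\dots,\ell$, with the starting tunnel last. This leaves an acyclic network with $\ell$ exits and $\ell$ entrances, and we must carry the bird from exit $i$ to entrance $i$.

Let the $y$-axis point upwards. Let $c$ be an integer constant much larger than $\rho$, a Pocket, a baffle and the top of a Hoist. Put $D=\ell c$. Build the network by (G1), and end its exits in parallel Chutes with $\Delta=D$. For a polynomial $P$ we can arrange that:
\begin{itemize}
\item the network and the slopes lie in $[-P,0]\times[0,P+D+c]$;
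\item slope $i$ ends at $(0,ic)$, and entrance $i$ is at $(-P,P+ic)$.
\end{itemize}

\emph{The lifts.} Fix a constant $K$ with $(K-1)\mu\ge C\sqrt K$. Let $d$ be a sufficiently large constant multiple of $P+D^2$. Lift $i$ uses the vertical lines
\[
x_{ij}=ic+jD,\qquad 0\le j\le K .
\]
Chute $i$ places the bird on the line $x_{i0}$. For $j<K$ there is a Step whose wheel is seated on the line $x_{ij}$, at height $-(j+2)d+ic$ up to a common constant offset. The runway is at height $-(K+2)d-ic$. It extends from just right of $x_{iK}$ to a wall at $x=-L-ic$. The top of the Hoist is placed so that the return floor runs into entrance $i$.

These parts do not obstruct one another:
\begin{itemize}
\item The lines $x_{ij}$ are at least $c$ apart, and so are the heights of the Steps. Each Pocket and each baffle of a Step lies close to its own line and height.
\item The flight from Chute $i$ passes above the baffles of the lower Chutes.
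\item All runways lie below all Pockets.
\item The Hoists are nested. For larger $i$ the bird lands further right, runs lower, rises further left and returns higher.
\end{itemize}
Moreover, the strip $x_{ij}-2R\le x\le x_{ij}$ above each Pocket is empty.

Assume for now that all wheels are seated and spin fast enough. By Property~\ref{p:chute} and the choice of $d$, a bird from exit $i$ meets its first wheel at a speed in $[v_0,2v_0]$, with clockwise rim speed $O(D)\le\mu v_0$. By Property~\ref{p:step} it reaches the runway at speed at most $3v_0$, with anticlockwise rim speed between $(K-1)\mu v_0$ and $4K\mu v_0$. By Property~\ref{p:hoist} it then rolls into entrance $i$. A lap through a lift and the network takes polynomial time. By Property~\ref{p:seat}, it costs each wheel a polynomial amount of rim speed.

\emph{The wheels.} Near a height $Z$, chosen below, build a tower of $K\ell$ Triggers in the region $x<-P$. Each Trigger is preceded by a Chute, and followed by a tunnel that catches the bird as in (N4). Enclose the slingshot in the mouth of a tunnel at the top. Every shot then either wastes the bird or sends it down the tower, and some shot does the latter.

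Extend each ledge to the right and end it in a Chute of constant size, which drops its wheel on one of the lines $x_{ij}-R$ with $j<K$. Higher ledges serve lines further to the right, so no ledge obstructs a fall. By Properties~\ref{p:chute}--\ref{p:spin}, every wheel becomes seated with rim speed $\Omega(\sqrt Z)$.

After the last Trigger, the bird passes through a long tunnel and a final Chute of constant size. This drops it on the highest return floor. The landing removes its vertical velocity, and by \eqref{e:imp} its clockwise spin makes it roll to the right at speed $\Theta(1)$. It thus enters entrance $\ell$.

Each wheel starts to fall a polynomial time after it is triggered. For large $Z$, the durations of all the long falls differ by $O(1)$. So a last tunnel of polynomial length makes the bird land after every wheel is seated, and only a polynomial time after the first one is. None of these polynomials depends on $Z$.

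The bird makes at most $2^{\mathrm{poly}(|x|)}$ laps. A suitable $Z=2^{\mathrm{poly}(|x|)}$ therefore keeps every wheel fast enough for Property~\ref{p:step} until the bird stops. The bird then follows the cyclic network exactly, and nothing else can reach the enclosed pig.

Finally, translate the construction into a large enough level. It has polynomially many pieces, each of polynomial size, and every coordinate has polynomially many bits.
\end{proof}

\subsection{In PSPACE, and in NP for Short Shots}
ABPD is a special case of ABED, which is in PSPACE \cite[Section 4.5]{SRG}. If the engine has short shots, a sequence of shots can be guessed and simulated in polynomial time. NP-hardness is proved in \cite[Section 6]{SRG}. With Lemmas~\ref{l:cyclic} and \ref{l:level}, this gives the following.

\begin{theorem}\label{t:one}
For every Newtonian engine, ABPD is PSPACE-complete, even on levels with one bird and one pig. For every engine with short shots, ABPD is NP-complete.
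\end{theorem}

The first statement needs some hypothesis beyond (E) and the gates, unless NP${}={}$PSPACE. Indeed, an engine that halts all motion after a suitable polynomial time still satisfies (E), (G1) and (G2), and it has short shots.

\section{EXPTIME-Completeness of ABES (exponential and stochastic)}
From now on the engine need not be Newtonian.

\subsection{Framework}
A \emph{program} has an ordered list of Boolean variables with initial values, and a list of instructions. The list is executed repeatedly until the program accepts or rejects. One execution of the list is a \emph{pass}. In the following instructions, $H$ is a conjunction of literals, possibly empty.
\begin{itemize}
\item \textbf{choose} $z$: the player gives $z$ a value.
\item \textbf{toss} $z$: the variable $z$ gets a random value. Each value has probability at least $\delta$, conditional on the past.
\item \textbf{if} $H$ \textbf{then} $z:=b$, where $b\in\{0,1\}$ and all variables of $H$ precede $z$.
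\item \textbf{if} $H$ \textbf{then accept}, and \textbf{if} $H$ \textbf{then reject}.
\end{itemize}

The restriction on assignments reflects the fact that birds fall. A program can nevertheless update a register by any Boolean circuit. It evaluates the circuit gate by gate into later variables. To copy an output $y$ back to an earlier variable $z$, it executes \textbf{choose} $z$ and rejects if $z\ne y$. We call such choices \emph{forced}.

\subsection{Gadget Design}
Replace each \textbf{toss} $z$ by two instructions. The first is $z:=0$, and the second \emph{may} set $z$ to $1$. Append an empty instruction, and call the resulting list $I_1,\dots,I_k$. The network has the following layers, from top to bottom.

\begin{description}
\item[Ordering gadget.] AUT gates $A_1,\dots,A_k$, of which only $A_1$ is initially open.
\item[Choice gadgets.] A Selector gate $S_j$, initially closed, for each \textbf{choose} instruction $I_j$.
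\item[Random gadgets.] One Random gate for each toss.
\item[Variable gadgets.] For each variable in order, one Selector gate for each condition that mentions it. Open means $1$. A \emph{set line} opens all these copies and a \emph{clear line} closes them all. Both lines finish in dead ends.
\item[Result gadget.] A Selector gate, initially open and never reopened. A bird that traverses it while it is open kills the pig.
\end{description}

Each instruction has an entrance. For $j<k$, a bird in entrance $j$ traverses $A_j$ and is discarded if that gate was closed. Otherwise it opens $A_{j+1}$, closes $S_{j-1}$ if there is such a gate, and continues as follows.
\begin{itemize}
\item For \textbf{choose} $z$, it opens $S_j$ and enters the clear line of $z$. A bird in an additional entrance $j'$ traverses $S_j$, and enters the set line of $z$ if $S_j$ is open.
\item For the second half of a toss, it enters the Random gate. One exit leads to the set line of $z$ and the other to a dead end.
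\item For a conditional instruction, it traverses its own copies of the variables of $H$, and is discarded if a literal is false. Otherwise it enters the set or clear line of $z$, or traverses the Result gate to accept, or closes the Result gate to reject.
\end{itemize}
A bird in entrance $k$ first opens $A_1$ and then traverses $A_k$. If $A_k$ was closed, the bird closes the Result gate. Otherwise it closes $S_{k-1}$ if there is such a gate.

\begin{property}\label{p:prog}
The network is acyclic. The player can run the program with at most two birds for each $I_j$ executed, and can kill the pig only through an accepting run. Fixed choices can be made by a fixed sequence of shots. Conversely, a fixed sequence of shots acts as a probability distribution over fixed lists of choices.
\end{property}
\begin{proof}
Every route visits gates in their vertical order. Routes merge only at set lines, clear lines and the Result gate, after which no bird needs to be told apart from another.

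While the Result gate is open, exactly one $A_j$ is open between shots. Entrance $j$ executes $I_j$ in full and passes control to the next instruction. The other main entrances do nothing, except that using entrance $k$ out of turn closes the Result gate. Entrance $j'$ works only between $I_j$ and $I_{j+1}$, so a choice is final once the next instruction starts. A bird stuck in a Random gate has already passed control on, and leaves the value $0$. By (G3), each value of a toss has conditional probability at least $\delta$.

The top two layers, and hence the choices, depend only on the sequence of entrances used. For fixed shots, (G2) shows that conditioning on this sequence preserves the bound on each toss.
\end{proof}

\subsection{Level Construction}
We first reduce gap-hardness to the design of a weak test.

\begin{definition}
A \emph{test with parameter $B$} for an instance $x$ is a program with at most $B$ instructions and no \textbf{accept}. Its run is divided into \emph{rounds}, each with the same number of passes, at most $B$. For a yes-instance, some strategy is never rejected. For a no-instance and any strategy, each round rejects with probability at least $1/B$, conditional on the earlier rounds.
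\end{definition}

\begin{lemma}\label{l:amp}
Suppose that tests and their parameters can be computed in polynomial time for a problem that is hard for some class. Then ABES is gap-hard for that class. If $B$ is polynomial in $|x|$, so is ABPS. This holds for adaptive strategies and for fixed strategies.
\end{lemma}
\begin{proof}
Choose an integer $q$ with $(q+2)(1-\varepsilon)<q-1$. Append a binary counter of passes, and accept after $B^q$ rounds. The counter needs $O(q\log B)$ instructions, and its forced choices do not depend on any toss. Build the network and supply enough birds for the whole run, with $N=O(B^{q+2})$.

By Property~\ref{p:prog}, a yes-instance is won in every outcome. We may assume that $B$ is large, so a no-instance has value at most
\[
(1-1/B)^{B^q}\le2^{-B^{q-1}}\le2^{-N^{1-\varepsilon}}.\qedhere
\]
\end{proof}

Our adaptive tests use self-reducible sequences of polynomials, in the style of \cite{TV}. Let $F$ be the field with $2^\kappa$ elements, where $\kappa=2\cdot3^i$. It is given by the irreducible polynomial $X^\kappa+X^{\kappa/2}+1$ \cite{vanLint}.

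\begin{definition}
A \emph{ladder} for $x$ is a sequence of polynomials $f_0,\dots,f_T$ over $F$, in $h$ variables and of degree at most $d$, with a point $z^*$ and a value $y^*$. The numbers $h$, $d$ and $\log T$ are polynomial in $|x|$ and independent of $\kappa$. The following must hold for all large $\kappa$, with all computations polynomial in $|x|$ and $\kappa$.
\begin{enumerate}
\item We can compute $T$, $z^*$ and $y^*$, and evaluate $f_0$.
\item From $t\ge1$ and $z\in F^h$ we can compute points $z_1,z_2,z_3$, and then compute $f_t(z)$ from the values $f_{t-1}(z_i)$.
\item $f_T(z^*)=y^*$ if and only if $x$ is a yes-instance.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:test}
A ladder gives a test for adaptive strategies with $B=T+\mathrm{poly}(|x|)$.
\end{lemma}
\begin{proof}
Choose $\kappa=O(\log(dT))$ with $2dT(1-\delta)^\kappa\le1/2$, and fix distinct $a_1,a_2,a_3\in F$. The program stores a claim ``$f_t(z)=y$'', which is $f_T(z^*)=y^*$ at the start of each round.

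Let $\Gamma:F\to F^h$ be the curve of degree at most two with $\Gamma(a_i)=z_i$. In one pass, the player chooses a univariate polynomial $\psi$ of degree at most $2d$. The program rejects unless the values $\psi(a_i)$, used in place of $f_{t-1}(z_i)$, give $y$. It then tosses the $\kappa$ bits of an element $a\in F$, and stores the claim $f_{t-1}(\Gamma(a))=\psi(a)$. When the index reaches $0$, it checks the claim directly and begins a new round. All of this is computed by circuits of polynomial size.

If the claim is true, choosing $\psi=f_{t-1}\circ\Gamma$ passes the check and keeps it true. If it is false, any $\psi$ that passes differs from $f_{t-1}\circ\Gamma$, so the two agree on at most $2d$ elements. Each element is tossed with conditional probability at most $(1-\delta)^\kappa$. A false claim therefore survives a round with probability at most $2dT(1-\delta)^\kappa\le1/2$.
\end{proof}

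The next lemma applies the layer-by-layer sum-check of \cite{GKR} to a computation table.

\begin{lemma}\label{l:exp}
Every language in EXPTIME has ladders.
\end{lemma}
\begin{proof}
Take a one-tape machine that decides the language within $2^m$ steps on a cyclic tape of $2^m$ cells, where $m=\mathrm{poly}(|x|)$. Include the head and state in the cell alphabet $\Sigma$, and identify $\Sigma$ with a subset of $F$. We may assume that at time $2^m$, cell $0$ holds a fixed symbol $y^*$ exactly when the machine accepts. By interpolation, the local update rule is a polynomial $\Phi$ in three variables of degree at most $3|\Sigma|$.

Let $c_t:F^m\to F$ be the multilinear extension of the tape at time $t$. Put $\mathrm{eq}(u,v)=\prod_j\bigl(u_jv_j+(1-u_j)(1-v_j)\bigr)$ and
\[
\mathrm{next}(u,v)=\prod_{j=1}^m u_j(1-v_j)+\sum_{i=1}^m(1-u_i)\,v_i\,\mathrm{eq}(u_{>i},v_{>i})\prod_{j<i}u_j(1-v_j).
\]
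On Boolean points these are the indicators of $v=u$ and of $v\equiv u+1\pmod{2^m}$. Then
\[
c_{t+1}(z)=\sum_{u,v,w\in\{0,1\}^m}\mathrm{eq}(z,v)\,\mathrm{next}(u,v)\,\mathrm{next}(v,w)\,\Phi\bigl(c_t(u),c_t(v),c_t(w)\bigr),
\]
because both sides are multilinear in $z$ and agree on Boolean points.

Regard every polynomial as a function of the $4m$ variables $(z,u,v,w)$. After $c_t$, list the summand above, and then the $3m$ polynomials obtained by summing out one variable at a time. The last of these is $c_{t+1}$. Each entry has degree $O(m)$ and is computed from at most three values of its predecessor. We can evaluate $c_0$, since it is the blank symbol plus one multiple of $\mathrm{eq}$ for each non-blank cell. Take $T=(3m+1)2^m$ and $z^*=0$.
\end{proof}

\subsection{In EXPTIME}

\begin{lemma}\label{l:upper}
The value of a level can be computed exactly in exponential time. So can the winning probability of a given fixed strategy.
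\end{lemma}
\begin{proof}
Call a state an \emph{end state} if it is won or at rest. Let $U$ be the set of other states from which an end state can be reached. Let $A$ be the matrix of one-step probabilities within $U$, and $A'$ the matrix of those from $U$ to end states. The spectral radius of $A$ is less than one, and the matrix $(I-A)^{-1}A'$ gives the distribution of the first end state reached. Its entries have the common denominator $Q=\det\bigl(2^{p(n)}(I-A)\bigr)$, a positive integer with $2^{\mathrm{poly}(n)}$ bits.

Let $\pi(s,a,s')/Q$ be the probability that shot $a$ in state $s$ leads to the end state $s'$. Write the value of $s$ with $j$ birds left as $W_j(s)/Q^j$. For a won state, $W_j(s)=Q^j$. For any other end state, $W_0(s)=0$ and
\begin{equation}\label{e:rec}
W_j(s)=\max_a\sum_{s'}\pi(s,a,s')\,W_{j-1}(s').
\end{equation}
Any motion before the first shot is treated as one more shot, with no choice. There are exponentially many integers $W_j(s)$, each of exponential length. For a fixed strategy, use the prescribed shot in place of the maximum.
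\end{proof}

To decide whether a strategy wins in every outcome, use the Boolean form of \eqref{e:rec}. There a shot is good if it cannot reach a cycle of non-end states, and every end state that it can lead to is winning. This remark applies equally to the upper bounds below. Lemmas~\ref{l:amp}--\ref{l:upper} now give the following.

\begin{theorem}\label{t:es}
ABES and its threshold problem are EXPTIME-complete. Moreover, ABES is gap-hard for EXPTIME.
\end{theorem}

\section{PSPACE-Completeness of ABPS (polynomial and stochastic)}
\subsection{Level Construction}
We reuse the gadgets of Section 5, with Shen's arithmetisation \cite{Shen}.

\begin{lemma}\label{l:qbf}
TQBF has ladders with $T$ polynomial in $|x|$.
\end{lemma}
\begin{proof}
Let the formula have $h$ variables and a 3-CNF matrix with $C$ clauses. Let $f_0$ be the usual polynomial of degree at most $3C$ that agrees with the matrix on Boolean points. Process the quantifiers from the inside out. First, for each variable $z_j$ in turn, pass from $f$ to $(1-z_j)f|_{z_j=0}+z_jf|_{z_j=1}$. Then, for the quantified variable $z_i$, pass to
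\[
f|_{z_i=0}\cdot f|_{z_i=1}\quad\text{for }\forall,\qquad 1-(1-f|_{z_i=0})(1-f|_{z_i=1})\quad\text{for }\exists .
\]
Each of these $h(h+1)$ steps uses two values of the preceding polynomial. The degree never exceeds $\max\{3C,2h\}$. The last polynomial is constant, and equals the truth value of the formula.
\end{proof}

\subsection{In PSPACE}
Shots may last exponentially long, so a search of the game tree does not suffice.

\begin{lemma}\label{l:ps}
If $N$ is polynomial in $n$, the threshold problem is in PSPACE, for adaptive and for fixed strategies.
\end{lemma}
\begin{proof}
Transitive closure, integer determinants and adjugates \cite{Berkowitz}, products, iterated sums and maxima all have uniform circuits of polylogarithmic depth. On the exponentially large data of Lemma~\ref{l:upper}, this depth is polynomial in $n$. So $Q$, $\pi$ and each stage of \eqref{e:rec} are computed in polynomial depth, and there are polynomially many stages. Uniform circuits of exponential size and polynomial depth can be evaluated in polynomial space \cite{Borodin}. For fixed strategies, try all sequences of shots in turn.
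\end{proof}

Together with Lemmas~\ref{l:amp}, \ref{l:test} and \ref{l:qbf}, this proves the following.

\begin{theorem}\label{t:ps}
ABPS and its threshold problem are PSPACE-complete. Moreover, ABPS is gap-hard for PSPACE.
\end{theorem}

It also shows that the exponent $1-\varepsilon$ in Theorem~\ref{t:es} cannot in general be raised above $1$, unless PSPACE${}={}$EXPTIME.

\begin{corollary}
For an engine with short shots and a constant $\varepsilon>0$, levels of value $1$ can be distinguished from levels of value at most $2^{-N^{1+\varepsilon}}$ in polynomial space. This holds for adaptive and for fixed strategies.
\end{corollary}
\begin{proof}
For some polynomial $q$, a play uses at most $Nq(n)$ random bits. So a positive value is at least $2^{-Nq(n)}$. If $N^\varepsilon>q(n)$, it is enough to decide whether the value is positive. This is a reachability question, and lies in NPSPACE${}={}$PSPACE. Otherwise $N$ is polynomial in $n$, and Lemma~\ref{l:ps} applies.
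\end{proof}

\section{NEXPTIME-Completeness of ABES with Fixed Strategies}
\subsection{Framework}
An instance of Succinct 3-SAT is a circuit that maps $i\in\{0,1\}^m$ to the $i$th clause of a 3-CNF formula. The variables of the formula are also indexed by $\{0,1\}^m$. Deciding whether the formula is satisfiable is NEXPTIME-complete \cite{PY}.

The player will name one literal from each clause, while the level watches one randomly chosen variable for a contradiction. A fixed strategy cannot depend on which variable is watched. Checking a secret position in this way is a standard device in games of incomplete information \cite{Reif}. The point to check here is that no forced choice depends on the secret.

\subsection{Level Construction}
\begin{lemma}\label{l:nexp}
Succinct 3-SAT has tests for fixed strategies with $B=2^{\mathrm{poly}(|x|)}$.
\end{lemma}
\begin{proof}
The first variables of the program are \emph{public}. They hold a clause counter $i$, a literal $(v,b)$ meaning ``variable $v$ has value $b$'', and the wires of the circuits that handle these. They are followed, in this order, by $m$-bit registers $a'$ and $a$, and bits $e$, $s_0$ and $s_1$. A round has $2^m$ passes, each as follows.
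\begin{enumerate}
\item The player chooses $(v,b)$. Reject unless it is a literal of clause $i$.
\item Toss $a'$. If $i=0$, copy $a'$ to $a$ and clear $s_0$ and $s_1$.
\item Set $e:=1$. For each position where $v$ and $a$ differ, set $e:=0$.
\item If $e=1$, set $s_b:=1$. Reject if $s_0=s_1=1$.
\item Increase $i$ modulo $2^m$.
\end{enumerate}
Every assignment in steps 2--4 is conditioned only on earlier variables, so these steps need no choices. The forced choices concern public variables, which do not depend on the tosses.

If the formula is satisfiable, the player fixes a satisfying assignment and always names a true literal. This fixed strategy is never rejected. If it is unsatisfiable, consider any fixed choices that pass the public checks of a round. They name both $(v,0)$ and $(v,1)$ for some $v$, which is determined by the choices alone. Conditional on the earlier rounds, $a=v$ with probability at least $\delta^m$, and then the round rejects. Take $B$ to be at least $2^m$, $\delta^{-m}$ and the length of the program.
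\end{proof}

\subsection{In NEXPTIME}
A fixed strategy has exponential length. We can guess one and evaluate it by Lemma~\ref{l:upper}. With Lemmas~\ref{l:amp} and \ref{l:nexp}, this gives the following.

\begin{theorem}\label{t:fixed}
With fixed strategies, ABES and its threshold problem are NEXPTIME-complete. Moreover, this version is gap-hard for NEXPTIME.
\end{theorem}

With polynomially many birds and short shots, fixed strategies instead make the decision problem $\Sigma_2^p$-complete. It asks whether some sequence of shots wins for all random bits, which gives membership. For hardness, take a sentence $\exists y\,\forall z\,\varphi$ with $\varphi$ in DNF. Apply Property~\ref{p:prog} to the program that chooses $y$, tosses $z$, accepts if some term holds, and otherwise rejects.

\section{Proof Generalisation}
Sections 5--7 use only (E) and (G1)--(G3). They apply to any game that has these gates, whatever its physics and whatever the constant $\delta$.

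In Section 4, the lifts never use the internal design of a gate. Under (N1)--(N4), they turn acyclic networks of any gravity-driven gates into cyclic networks that run for exponential time. The player makes no real decision in these levels. So even predicting whether one given shot kills the pig is PSPACE-complete for a Newtonian engine.

\section{Conclusions}
We have determined the complexity of both stochastic versions of Angry Birds, and shown that it stays the same when the winning probability need only be estimated very roughly. Fixing the shots in advance raises the hardest version from EXPTIME-complete to NEXPTIME-complete. With few birds and a deterministic engine, the answer depends on the physics. The game is NP-complete when shots are short, and PSPACE-complete with a single bird when the engine is Newtonian.

The single-bird theorem concerns an idealised engine, and we make no claim that the commercial game satisfies (N1)--(N4). The proof uses binary coordinates, uncapped speed and spin, plastic collisions and $\mu\le1/2$. We have not settled the cases of partly elastic collisions, larger friction or capped speeds.

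\end{document}
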